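# Sharp density criteria for weak random attractors, and a criterion for arbitrary families of sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crauel, Dimitroff and Scheutzow characterised the existence of weak attractors for bounded or compact sets by an estimate that must hold with probability $1-\varepsilon$ at all large times. We show that it suffices to have the estimate on a set of times of lower density $a(\varepsilon)$ if and only if $a(\varepsilon)/\varepsilon$ is unbounded. In particular, a Krylov–Bogolyubov criterion holds for weak attractors. For ergodic noise, the compact set in the estimate may depend on the initial set, provided one fixed compact set is approached with a fixed positive probability. We also characterise the existence of weak and strong attractors for arbitrary families of sets, including point attractors, and identify the law of the minimal attractor.

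## 1. Setting and known results

Let $(E,d)$ be a complete separable metric space and $\mathcal K$ the family of its nonempty compact subsets. Write $C^\delta=\{x:d(x,C)\le\delta\}$. Time runs through $[0,\infty)$ or $\mathbb N_0$. In discrete time, read counting measure for Lebesgue measure.

Let $(\theta_t)$ be a jointly measurable group of measure-preserving maps of $(\Omega,\mathscr F,P)$. It is *ergodic* if every event that is almost surely invariant under each $\theta_t$ has probability 0 or 1. Let $\varphi$ be a continuous random dynamical system (RDS) over $\theta$. Thus $\varphi(t,\omega)x$ is jointly measurable and continuous in $x$, and
$$\varphi(0,\omega)=\mathrm{id},\qquad \varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\varphi(s,\omega).$$
We assume neither continuity in time, nor a Markov property, nor local compactness.

An *initial set* is a map $\omega\mapsto B(\omega)\subset E$ for which there are random variables $b_1,b_2,\dots$ such that $\{b_i(\omega)\}$ is a dense subset of $B(\omega)$. All nonempty deterministic sets and all nonempty closed random sets qualify. Put
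$$X_t^B(\omega)=\varphi(t,\theta_{-t}\omega)B(\theta_{-t}\omega).$$

Let $\mathcal B$ be a nonempty family of initial sets. A *weak $\mathcal B$-attractor* is a compact random set $A$ such that $\varphi(t,\omega)A(\omega)=A(\theta_t\omega)$ a.s. for each $t$, and
$$\sup_{x\in X_t^B}d(x,A)\to0\quad\text{in probability, for each }B\in\mathcal B .$$
It is a *strong* (pullback) attractor if the convergence is almost sure. A *point attractor* is an attractor for the finite deterministic sets.

For deterministic $B$ and closed $F$, write
$$q_t(B,F)=P\{\varphi(t,\omega)B\not\subset F\}.$$

The best general results known to me are the following.

1. Let $\mathcal B$ be the family of bounded sets or the family of compact sets. Crauel, Dimitroff and Scheutzow [2, Theorems 4.2, 4.4] proved that a weak $\mathcal B$-attractor exists if and only if the following holds.

   **(CDS)** For every $\varepsilon>0$ there is $C\in\mathcal K$ such that, for all $B\in\mathcal B$ and $\delta>0$, one has $q_t(B,C^\delta)\le\varepsilon$ for all large $t$.

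   This is still the general criterion used in recent work [1, 9].

2. For the same two families, [2] gives criteria for strong attractors. These were corrected by Crauel, Geiss and Scheutzow [3].

3. For arbitrary $\mathcal B$, Crauel and Scheutzow [4] proved that a minimal weak or strong attractor exists *provided a compact attracting random set is already given*.

4. For white-noise systems with a mixing Markov semigroup, there are sufficient conditions for weak point attractors; see [8] and [5, Proposition 2.20].

## 2. New results

The lower density of a measurable set $G$ of times is
$$\underline{\operatorname{dens}}\,G=\liminf_{T\to\infty}|G\cap[0,T)|/T.$$
In Theorems A and B and in the Corollary, $\mathcal B$ is any family of nonempty deterministic sets containing $\mathcal K$.

### The exact amount of time needed

For any function $a:(0,1)\to(0,1]$, consider the following weakening of (CDS).

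**(CDS$_a$)** For every $\varepsilon\in(0,1)$ there is $C\in\mathcal K$ such that, for all $B\in\mathcal B$ and $\delta>0$,
$$\underline{\operatorname{dens}}\,\{t:q_t(B,C^\delta)\le\varepsilon\}\ge a(\varepsilon).$$

**Theorem A.**

1. *If $\sup_\varepsilon a(\varepsilon)/\varepsilon=\infty$, then a weak $\mathcal B$-attractor exists if and only if* (CDS$_a$) *holds.*
2. *If $\sup_\varepsilon a(\varepsilon)/\varepsilon<\infty$, there is a linear RDS on $\mathbb R$ over an ergodic base that satisfies* (CDS$_a$) *for the bounded sets but does not even have a weak point attractor. In this example all the sets of times in* (CDS$_a$) *also have upper density 1.*

For instance, density $\min\{1,\varepsilon\log(1/\varepsilon)\}$ suffices, whereas $\min\{1,1000\varepsilon\}$ does not.

### Removing the uniformity

Part 1 follows from a stronger theorem. Its three hypotheses imitate the bounded orbits, dissipativity and asymptotic smoothness of the deterministic theory [6].

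**(T)** For every $\eta>0$ there is $\alpha\in(0,1]$ such that each $K\in\mathcal K$ admits $C\in\mathcal K$ with
$$\underline{\operatorname{dens}}\,\{t:q_t(K,C^\delta)\le\eta\alpha\}\ge\alpha\quad\text{for all }\delta>0 .$$

**(D$_p$)** There is $C\in\mathcal K$ with $\sup_tP\{\varphi(t,\omega)K\subset C^\delta\}\ge p$ for all $K\in\mathcal K$ and $\delta>0$.

**(S)** For each $B\in\mathcal B$ and $\varepsilon>0$ there is $C\in\mathcal K$ with $\inf_tq_t(B,C^\delta)\le\varepsilon$ for all $\delta>0$.

Only (D$_p$) requires $C$ to be independent of the initial set, and it involves just a supremum over times. Condition (S) is automatic for relatively compact $B$ (take $t=0$), hence for bounded subsets of $\mathbb R^n$.

Call $G\subset\mathbb N_0$ a *basis* if, for some $h$, every nonnegative integer is a sum of $h$ elements of $G\cup\{0,1\}$. Examples are the primes (Schnirelmann) and the $k$-th powers (Hilbert–Waring). There is an alternative to (T).

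**(T′)** There is a basis $G$ such that each $K\in\mathcal K$ and $\varepsilon>0$ admit $C\in\mathcal K$ with $\limsup_{G\ni t\to\infty}q_t(K,C^\delta)\le\varepsilon$ for all $\delta>0$.

**Theorem B.** *A weak $\mathcal B$-attractor exists if and only if* (T) *and* (S) *hold and* (D$_p$) *holds for every $p<1$. If $\theta$ is ergodic,* (D$_p$) *is needed for only one $p>0$. In both statements* (T) *may be replaced by* (T′).

**Corollary.** *Each of the following is equivalent to the existence of a weak $\mathcal B$-attractor.*

1. *For every $\varepsilon>0$ there is $C\in\mathcal K$ such that, for all $B\in\mathcal B$ and $\delta>0$,*
$$\limsup_{T\to\infty}\frac1T\int_0^Tq_t(B,C^\delta)\,dt\le\varepsilon .$$
2. (CDS) *holds with $t$ restricted to a basis, for example to the primes or the squares.*

*In particular, a weak $\mathcal B$-attractor exists if some $V:E\to[0,\infty]$ with compact sublevel sets satisfies*
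$$\sup_{B\in\mathcal B}\ \limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\sup_{x\in B}V(\varphi(t,\omega)x)\,dt<\infty .$$

### Arbitrary families

Now let $\mathcal B$ be any nonempty family of initial sets. For $C\in\mathcal K$ define
$$\rho_w(C)=\inf\ \liminf_{t_1,\dots,t_n\to\infty}P\{X_{t_i}^{B_i}\subset C^\delta\text{ for all }i\le n\},$$
$$\rho_s(C)=\inf\ P\{X_t^{B_i}\subset C^\delta\text{ for all }i\le n\text{ and all large }t\}.$$
Both infima run over $\delta>0$, $n\ge1$ and $B_1,\dots,B_n\in\mathcal B$, with repetitions allowed. The lower limit means $\sup_T\inf_{t_1,\dots,t_n\ge T}$.

Call $\mathcal B$ *asymptotically tight* if each $B\in\mathcal B$ and $\varepsilon>0$ admit $C\in\mathcal K$ with $\limsup_tP\{X_t^B\not\subset C^\delta\}\le\varepsilon$ for all $\delta>0$.

**Theorem C.**

1. *A weak $\mathcal B$-attractor exists if and only if $\sup_C\rho_w(C)=1$. A strong one exists if and only if $\sup_C\rho_s(C)=1$.*
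2. *In that case the minimal weak, respectively strong, attractor $A$ satisfies $P\{A\subset C\}=\rho_w(C)$, respectively $\rho_s(C)$, for every $C\in\mathcal K$.*
3. *Let $\theta$ be ergodic. A strong $\mathcal B$-attractor exists if and only if $\rho_s(C)>0$ for some $C$. A weak one exists if and only if $\mathcal B$ is asymptotically tight and $\rho_w(C)>0$ for some $C$.*

For the bounded or the compact sets, $\sup_C\rho_s(C)=1$ is the criterion of [3]. Part 3 reduces it to positive probability. In the weak case, the use of several different times cannot be avoided.

**Proposition D.** *There is an RDS generated by i.i.d. continuous maps that satisfies* (CDS) *for the family of all finite sets but has no weak point attractor.*

## 3. Tools

We use two classical theorems.

* **Projection theorem.** Let $\bar{\mathscr F}$ be the $P$-completion of $\mathscr F$ and let $S$ be Polish. The projection onto $\Omega$ of a set in $\bar{\mathscr F}\otimes\mathrm{Borel}(S)$ belongs to $\bar{\mathscr F}$.
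* **Mann's theorem** [10]. For $J\subset\mathbb N_0$ let $\sigma(J)=\inf_{m\ge1}\#(J\cap[1,m])/m$. If $0\in J\cap J'$, then $\sigma(J+J')\ge\min\{1,\sigma(J)+\sigma(J')\}$.

Events are elements of $\bar{\mathscr F}$. Whether $X_t^B$ meets an open set can be decided from the images of the $b_i$. This condition is therefore jointly measurable in $(t,\omega)$, and quantifying it over all large $t$ gives an event by the projection theorem. Likewise $t\mapsto q_t(B,F)$ is measurable.

The cocycle property and the invariance of $P$ give, for closed $F,F'$,
$$X_{t+s}^B(\theta_s\omega)=\varphi(s,\omega)X_t^B(\omega),\tag{1}$$
$$q_{s+t}(B,F')\le q_s(B,F)+q_t(F,F').\tag{2}$$

We also use the following fact, which is immediate from sequential compactness:
$$\text{if $C$ and $L_n\subset C^{\delta_n}$ are compact and $\delta_n\to0$, then $C\cup\textstyle\bigcup_nL_n$ is compact.}\tag{3}$$

Fix a dense sequence in $E$. Let $F_{k,N}$ be the union of the closed balls of radius $1/k$ about its first $N$ points. A closed set is compact exactly when, for each $k$, it lies in some $F_{k,N}$.

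**Lemma 1.** *Let $Y$ be a $\mathcal K$-valued map on a finite measure space $(S,\mu)$ such that $\{Y\subset F\}$ is measurable for all closed $F$. For every $\varepsilon>0$ there is $C\in\mathcal K$ with $\mu\{Y\not\subset C\}\le\varepsilon$.*

*Proof.* This is Ulam's argument. Choose $N_k$ with $\mu\{Y\not\subset F_{k,N_k}\}\le\varepsilon2^{-k}$, and take $C=\bigcap_kF_{k,N_k}$. ∎

## 4. Proof of Theorem C

We treat both cases together. Convergence means convergence in probability in the weak case and almost sure convergence in the strong case. Accordingly, $\rho$ means $\rho_w$ or $\rho_s$.

**Necessity.** Any attractor $A'$ satisfies
$$\rho(C)\ge P\{A'\subset C\},\tag{4}$$
directly from the definitions. Lemma 1 then gives $\sup_C\rho(C)=1$. In the weak case this implies asymptotic tightness, by taking $n=1$.

**The candidate.** The following construction is adapted from [4, Section 4], where a compact attracting set is assumed. We analyse it without that assumption.

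Say that an event $V$ *avoids* an open set $U$ if
$$1_V\,1\{X_t^B\cap U\ne\emptyset\}\to0\quad\text{for every }B\in\mathcal B.$$
A countable union of events avoiding $U$ also avoids $U$. Hence there is such an event $V_U$ of maximal probability, and it contains every other one up to a null set. Fix a countable base $\mathcal U=\{U_1,U_2,\dots\}$ of nonempty open sets and put
$$A(\omega)=E\setminus\bigcup\{U\in\mathcal U:\omega\in V_U\}.$$
This set is closed, and its graph is $\bar{\mathscr F}\otimes\mathrm{Borel}(E)$-measurable.

**Step 1: $P\{A\subset C\}\ge\rho(C)$ for every $C\in\mathcal K$.**

The sets $U\in\mathcal U$ at positive distance from $C$ cover $E\setminus C$. So $A\subset C$ on the intersection of the corresponding events $V_U$. It suffices to show that every finite intersection of these events has probability at least $\rho(C)$.

Let $O$ be the union of finitely many such $U$, and choose $\delta>0$ with $O\cap C^\delta=\emptyset$. An event avoiding $O$ avoids each of these $U$. Thus we need only find an event $V$ that avoids $O$ and has $P(V)\ge\rho(C)$.

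Put $H_t^B=1\{X_t^B\cap O\ne\emptyset\}$. Define a nonempty set $\mathcal L$ of $[0,1]$-valued random variables as follows.

* In the weak case, $\mathcal L$ consists of all weak $L^2(P)$-limits of sequences $H_{t_k}^B$ with $B\in\mathcal B$ and $t_k\to\infty$.
* In the strong case, $\mathcal L=\{\limsup_tH_t^B:B\in\mathcal B\}$.

Choose a sequence $f_1,f_2,\dots$ in $\mathcal L$ that maximises $P(\bigcup_i\{f_i>0\})$, and list each of its terms infinitely often. Put $V=\bigcap_i\{f_i=0\}$. By maximality, every $f\in\mathcal L$ vanishes a.s. on $V$.

It follows that $V$ avoids $O$. This is clear in the strong case. In the weak case, every sequence $H_{t_k}^B$ with $t_k\to\infty$ has a weakly convergent subsequence, along which $\mathbb E[1_VH^B_{t_k}]\to0$.

Because of the repetitions,
$$P(V)=\lim_{n\to\infty}\mathbb E\prod_{i\le n}(1-f_i).$$
In the strong case each expectation is at least $\rho_s(C)$ by definition. In the weak case, write $f_i$ as the weak limit of $H^{B_i}_{t(i,k)}$ as $k\to\infty$. Passing to the limit in one factor at a time gives
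$$\mathbb E\prod_{i\le n}(1-f_i)=\lim_{k_1\to\infty}\cdots\lim_{k_n\to\infty}\mathbb E\prod_{i\le n}\bigl(1-H^{B_i}_{t(i,k_i)}\bigr)\ge\rho_w(C).$$
This proves Step 1.

**Step 2: a compactness property.**

From now on, assume one of the conditions whose sufficiency is asserted in parts 1 and 3. In the weak case, $\mathcal B$ is then asymptotically tight.

In the strong case, consider the event
$$Z_B=\bigcap_k\bigcup_N\{X_t^B\subset F_{k,N}\text{ for all }t\ge N\}.$$
We have $\omega\in Z_B$ exactly when every sequence $x_n\in X^B_{t_n}(\omega)$ with $t_n\to\infty$ has a convergent subsequence. Indeed, on $Z_B$ such sequences are totally bounded. Off $Z_B$, for some $k$ we can choose $t_N\ge N$ and $x_N\in X^B_{t_N}\setminus F_{k,N}$, and this sequence has no cluster point.

Consequently $P(Z_B)\ge\rho_s(C)$ for all $C\in\mathcal K$. Also $Z_B\subset\theta_s^{-1}Z_B$ for $s\ge0$, by (1), so $Z_B$ is a.s. invariant. Under either hypothesis, therefore, $P(Z_B)=1$.

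**Step 3: test functions.**

Call $g:\Omega\times E\to[0,1]$ a *test function* if it is $\bar{\mathscr F}$-measurable in $\omega$ and continuous in $x$. We claim that
$$\sup_{x\in X_t^B(\omega)}g(\omega,x)\to0\ \text{ for all }B\in\mathcal B\quad\Longleftrightarrow\quad g(\omega,\cdot)=0\text{ on }A(\omega)\text{ a.s.}\tag{5}$$

Assume the left side. For $U\in\mathcal U$ and $m\ge1$, the event $\{\inf_Ug\ge1/m\}$ avoids $U$, so it is a.s. contained in $V_U$. Discard the countably many exceptional null sets. If $g(\omega,x)>0$, then $\inf_Ug(\omega,\cdot)\ge1/m$ for some $m$ and some $U\in\mathcal U$ containing $x$. Hence $x\notin A(\omega)$.

Now assume the right side. Fix $B\in\mathcal B$ and $r>0$. The closed set $W(\omega)=\{x:g(\omega,x)\ge r\}$ is a.s. disjoint from $A(\omega)$.

In the strong case, for almost every $\omega$, the set $X_t^B(\omega)$ eventually misses each $U\in\mathcal U$ with $\omega\in V_U$. So all cluster points of sequences $x_n\in X^B_{t_n}(\omega)$, $t_n\to\infty$, lie in $A(\omega)$. By Step 2, $X_t^B$ eventually misses $W$ almost surely.

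In the weak case, fix $\varepsilon>0$ and take $C$ from asymptotic tightness. The sets
$$W_N(\omega)=\bigl(W(\omega)\cap C^{1/N}\bigr)\setminus\bigcup\{U_i:i\le N,\ \omega\in V_{U_i}\}$$
are closed, decrease in $N$, and have measurable graphs. If they are all nonempty, a sequence $x_N\in W_N(\omega)$ has a cluster point because $C$ is compact. That point lies in $W(\omega)\cap A(\omega)$. Hence $P\{W_N\neq\emptyset\}\to0$. Moreover,
$$P\Bigl\{\sup_{X_t^B}g>r\Bigr\}\le P\{W_N\ne\emptyset\}+P\{X_t^B\not\subset C^{1/N}\}+\sum_{i\le N}P\bigl(V_{U_i}\cap\{X_t^B\cap U_i\ne\emptyset\}\bigr).$$
Let $t\to\infty$, then $N\to\infty$, then $\varepsilon\to0$. This proves (5).

**Step 4: $A$ is the minimal attractor.**

Set $d(x,\emptyset)=\infty$. The distance functions below are test functions, by the projection theorem.

Apply (5) to $g(\omega,x)=1\wedge d(x,A(\omega))$. This shows that $A$ is a.s. nonempty and attracts $\mathcal B$.

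For any test function $g$, let $g_s(\omega,x)=g(\theta_s\omega,\varphi(s,\omega)x)$. By (1), the left side of (5) holds for $g$ if and only if it holds for $g_s$. So $g$ vanishes a.s. on $A$ if and only if $g_s$ does. Apply this to
$$1\wedge d(x,A(\omega))\qquad\text{and}\qquad1\wedge d\bigl(x,\varphi(s,\theta_{-s}\omega)A(\theta_{-s}\omega)\bigr).$$
The first function gives $\supset$ and the second gives $\subset$ in
$$A(\theta_s\omega)=\overline{\varphi(s,\omega)A(\omega)}\quad\text{a.s.}\tag{6}$$

The event $Z=\{A\text{ is compact}\}=\bigcap_k\bigcup_N\{A\subset F_{k,N}\}$ has probability at least $\sup_C\rho(C)$, by Step 1. By (6), $Z\subset\theta_s^{-1}Z$ a.s. for each $s\ge0$. Under either hypothesis, $P(Z)=1$. The closure in (6) is then superfluous.

After a change on a null set, $A$ is an $\mathscr F$-measurable map into $\mathcal K$ with the Hausdorff metric. So $A$ is an attractor. If $A'$ is another attractor, then (5) applied to $1\wedge d(x,A')$ gives $A\subset A'$ a.s. Finally, Step 1 and (4) give $P\{A\subset C\}=\rho(C)$. ∎

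## 5. Proof of Theorem B

If a weak attractor $A$ exists, then $\limsup_tq_t(B,C^\delta)\le P\{A\not\subset C\}$. By Lemma 1, (CDS) holds. It implies all the conditions in Theorems A and B and conditions 1 and 2 of the Corollary. We turn to sufficiency.

The plan is to write every time as a sum of few good times and use (2). The neighbourhoods $C^\delta$ need not be compact, so we must first replace them by compact sets.

**Lemma 2.** *Let $K\in\mathcal K$ and $\gamma>0$.*

1. *For any finite set of times there is $K'\in\mathcal K$ with $q_t(K,K')\le\gamma$ at these times.*
2. *There is $K'\in\mathcal K$ with $q_s(K,K')\le\gamma$ for all times $s\in[1,2]$.*
3. *Suppose $C\in\mathcal K$, $\delta_n\to0$ and $q_{t_n}(K,C^{\delta_n})\le\varepsilon$ for all $n$. Then there is $K'\in\mathcal K$ with $q_{t_n}(K,K')\le\varepsilon+\gamma$ for all $n$.*

*Proof.* Part 1 follows from Lemma 1, and it contains part 2 in discrete time.

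In continuous time we use the classical averaging argument for measurable subadditive functions (cf. [7]). Two applications of Lemma 1 on $[0,2]\times\Omega$ give $L,K'\in\mathcal K$ with
$$\int_0^2q_u(K,L)\,du\le\gamma/2,\qquad\int_0^2q_u(L,K')\,du\le\gamma/2 .$$
For $s\in[1,2]$, integrate $q_s(K,K')\le q_u(K,L)+q_{s-u}(L,K')$ over $u\in[0,1]$.

For part 3, choose $L_n\in\mathcal K$ with $q_{t_n}(K,L_n)\le\gamma$. The set $K'=C\cup\bigcup_n(L_n\cap C^{\delta_n})$ is compact by (3), and it has the required property. ∎

**Lemma 3.** *Let $K,C\in\mathcal K$ and $\varepsilon,\alpha>0$. Suppose that*
$$\underline{\operatorname{dens}}\,\{t:q_t(K,C^\delta)\le\varepsilon\}\ge\alpha\quad\text{for all }\delta>0.$$
*Then there are $K'\in\mathcal K$ and $J\subset\mathbb N_0$ such that $0\in J$, $\sigma(J)\ge\alpha/2$, and $q_n(K,K')\le3\varepsilon$ for all $n\in J$.*

*Proof.* Let $I_j$ be the set of $n\in\mathbb N_0$ for which $[n,n+1)$ contains a time $t$ with $q_t(K,C^{1/j})\le\varepsilon$. It has lower density at least $\alpha$. Choose integers $m_1<m_2<\cdots$ such that
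$$\#(I_j\cap[0,m))\ge\tfrac34\alpha m\quad\text{for all }m\ge m_j,$$
and put $I=\bigcup_j\bigl(I_j\cap[0,m_{j+1})\bigr)$. If $m_j\le m<m_{j+1}$, then $I\supset I_j\cap[0,m)$. So $I$ has lower density at least $3\alpha/4$.

For $n\in I$, choose $j(n)$ with $n\in I_{j(n)}\cap[0,m_{j(n)+1})$, and choose $t_n\in[n,n+1)$ with $q_{t_n}(K,C^{1/j(n)})\le\varepsilon$. Necessarily $j(n)\to\infty$. Lemma 2(3) gives $L\in\mathcal K$ with $q_{t_n}(K,L)\le2\varepsilon$ for all $n\in I$.

Since $n+2-t_n\in[1,2]$, Lemma 2(2) and inequality (2) give $K'\in\mathcal K$ with $q_{n+2}(K,K')\le3\varepsilon$ for all $n\in I$.

For large $n_0$, the set $J=(I+2)\cup\{0,\dots,n_0\}$ satisfies $\sigma(J)\ge\alpha/2$. Enlarge $K'$ by Lemma 2(1) to cover the finitely many added times. ∎

**Lemma 4.** *Assume* (T) *or* (T′). *For every $K\in\mathcal K$ and $\gamma>0$ there is $K'\in\mathcal K$ with $\sup_{t\ge1}q_t(K,K')\le\gamma$.*

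*Proof.* Every time $t\ge1$ has the form $n+s$ with $n\in\mathbb N_0$ and $s\in[1,2]$. By (2) and Lemma 2(2), it suffices to prove the assertion with the supremum taken over $\mathbb N_0$.

Assume (T). Take $\eta=\gamma/9$ and the corresponding $\alpha$, and let $h=\lceil2/\alpha\rceil\le3/\alpha$. Starting from $K_0=K$, apply (T) and Lemma 3 successively $h$ times. We obtain $K_1,\dots,K_h\in\mathcal K$ and sets $J_i\ni0$ with
$$\sigma(J_i)\ge\alpha/2,\qquad q_n(K_{i-1},K_i)\le3\eta\alpha\quad(n\in J_i).$$
By Mann's theorem, $\sigma(J_1+\dots+J_h)=1$. So every $n\in\mathbb N_0$ can be written as $n_1+\dots+n_h$ with $n_i\in J_i$. By (2),
$$q_n(K,K_h)\le\sum_{i=1}^hq_{n_i}(K_{i-1},K_i)\le3h\eta\alpha\le\gamma .$$

Assume (T′), with $h$ as in the definition of a basis, and put $\varepsilon=\gamma/(3h)$. Given $L\in\mathcal K$, take $C$ from (T′). A diagonal choice gives $\delta_n\to0$ with $q_n(L,C^{\delta_n})\le2\varepsilon$ for all but finitely many $n\in G$. Parts 3 and 1 of Lemma 2 give $L'\in\mathcal K$ with $q_n(L,L')\le3\varepsilon$ for all $n\in G\cup\{0,1\}$. Iterate this $h$ times, starting from $K$, and use (2) as before. ∎

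**Attraction of compact sets.** By Lemma 4, the family $\mathcal K$ is asymptotically tight. Let $C$ be as in (D$_p$). We show that $\rho_w(C)\ge p$ for the family $\mathcal K$.

Fix $K_1,\dots,K_n\in\mathcal K$ and $\delta,\gamma>0$. Lemma 4 gives a single $K'\in\mathcal K$ with $q_t(K_i,K')\le\gamma/n$ for all $i$ and all $t\ge1$. Choose $s$ with $P\{\varphi(s,\omega)K'\subset C^\delta\}\ge p-\gamma$. If all $t_i\ge s+1$, then
$$X_{t_i}^{K_i}(\omega)=\varphi(s,\theta_{-s}\omega)\,\varphi(t_i-s,\theta_{-t_i}\omega)K_i .$$
With probability at least $1-\gamma$, all the sets $\varphi(t_i-s,\theta_{-t_i}\omega)K_i$ lie in $K'$. The outer map is the same for every $i$. So with probability at least $p-2\gamma$, all the sets $X_{t_i}^{K_i}$ lie in $C^\delta$.

Thus $\rho_w(C)\ge p$. Part 1 of Theorem C, or part 3 in the ergodic case, gives a weak $\mathcal K$-attractor $A$.

**Attraction of the other sets.** Fix $\delta>0$ and put
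$$r_t(F)=P\{\varphi(t,\omega)F\not\subset A(\theta_t\omega)^\delta\}.$$
Let $B\in\mathcal B$ and $\varepsilon>0$, and take $C$ from (S). We claim that there is $n$ with $r_t(C^{1/n})\le\varepsilon$ for all $t\ge n$.

Otherwise there are $t_n\ge n$ with $r_{t_n}(C^{1/n})>\varepsilon$. By separability and continuity, there are finite sets $Q_n\subset C^{1/n}$ with $r_{t_n}(Q_n)>\varepsilon$. The set $C\cup\bigcup_nQ_n$ is compact by (3), yet $A$ does not attract it. This contradiction proves the claim.

For this $n$, (S) gives a time $s$ with $q_s(B,C^{1/n})\le2\varepsilon$. For $t\ge n$, the cocycle property yields
$$r_{s+t}(B)\le q_s(B,C^{1/n})+r_t(C^{1/n})\le3\varepsilon .$$
Hence $A$ attracts $B$. ∎

## 6. Proofs of Theorem A and the Corollary

**Theorem A(1).** Necessity was noted in Section 5. Assume (CDS$_a$). Given $\eta>0$, choose $\varepsilon$ with $\varepsilon\le\eta\,a(\varepsilon)$. Then the requirement in (T) holds with $\alpha=a(\varepsilon)$. All the sets of times in (CDS$_a$) are nonempty, so (S) holds and (D$_p$) holds for all $p<1$. Apply Theorem B. ∎

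**The Corollary.** Condition 1, applied with $\varepsilon/2$, gives (CDS$_a$) with $a\equiv1/2$ by Markov's inequality. Condition 2 gives (T′), (S), and (D$_p$) for all $p<1$. The condition on $V$ gives condition 1 with $C=\{V\le R\}$ for large $R$, again by Markov's inequality. ∎

**Theorem A(2).** We first work in discrete time. Choose a power of two $M\ge2$ with $a(\varepsilon)\le M\varepsilon/2$ for all $\varepsilon$.

Let $\Omega$ be the 2-adic integers with the null set $\mathbb Z$ removed. Let $P$ be Haar measure and let $\theta\omega=\omega+1$. This system is ergodic. For $k\ge1$ put
$$N_k=2^{k^2},\qquad c_k=k+N_k\sum_{j<k}c_j,$$
$$f_k(\omega)=c_k\,1\{\omega\equiv N_k/2\bmod MN_k\}-2c_k\,1\{\omega\equiv0\bmod N_k\}.$$
For each $\omega\in\Omega$, only finitely many $f_k(\omega)$ are nonzero. Define
$$S_t(\omega)=\sum_{k\ge1}\sum_{i=0}^{t-1}f_k(\omega+i),\qquad\varphi(t,\omega)x=e^{S_t(\omega)}x .$$
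We call $k$ the *level* of a term, and $\{\omega,\dots,\omega+t-1\}$ the *window*.

*Good times.* Let $N_{k-1}\le t<N_k$. A level $j<k$ has at least $\lfloor t/N_j\rfloor\ge1$ negative terms. It has at most $\lceil t/(MN_j)\rceil\le\lfloor t/N_j\rfloor$ positive terms. So it contributes at most $-c_j$ to $S_t$. A level $j\ge k$ has a positive term with probability at most $t/(MN_j)$. Summing over $j\ge k$ gives
$$P\{S_t>-c_{k-1}\}\le\frac{2t}{MN_k}.\tag{7}$$

Take $C=\{0\}$, a bounded set $B$, and $\delta>0$, and put $\beta=a(\varepsilon)$. By (7), $q_t(B,C^\delta)\le\varepsilon$ for all $t\in[N_{k-1},\beta N_k)$ once $k$ is large.

Since $N_{k-1}/N_k\to0$, the union of these intervals has upper density 1. For $\beta N_k\le T\le\beta N_{k+1}$, the number of its integers below $T$ is at least
$$\beta N_k-N_{k-1}+\max\{0,T-N_k\}-2\ \ge\ \beta T-N_{k-1}-2 .$$
So its lower density is at least $\beta$, and (CDS$_a$) holds.

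*Bad times.* Let $t=N_k/2$. With probability $1/(2M)$, the window contains a point congruent to $N_k/2$ modulo $MN_k$. In that case it contains no multiple of $N_k$, so no level $j\ge k$ has a negative term. Therefore
$$S_t\ge c_k-2t\sum_{j<k}c_j=k .$$
Thus $P\{\varphi(N_k/2,\omega)1\ge e^k\}\ge1/(2M)$ for all $k$. No compact random set attracts the point $1$ in probability.

*Continuous time.* Use the ergodic suspension flow on $\Omega\times[0,1)$ and the cocycle $\varphi'(t,(\omega,u))=\varphi(\lfloor u+t\rfloor,\omega)$. Its function $t\mapsto q_t(B,F)$ is the linear interpolation of the discrete one, so all the conclusions persist. ∎

**Remark.** This example satisfies (S) and (D$_1$). By (7), it also satisfies the requirement of (T) for the single value $\eta=2/M$. So no fixed $\eta$ suffices in Theorem B. The identity on $\mathbb R$ shows that (D$_p$) cannot be omitted. A non-ergodic mixture of the identity and a contraction shows that a single $p>0$ does not suffice without ergodicity.

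## 7. Proof of Proposition D

Let $e_{m,j}$, for $m\ge1$ and $j\in\mathbb Z$, be the unit vectors of $\ell^1(\mathbb N\times\mathbb Z)$. For $k\in\{1,2,\dots,\infty\}$ and $|j|\le k$, put
$$[k,m,j]=2^{-|j|}(1+1/k)\,e_{m,j}.$$
These points together with $0$ form a closed subset $E$ of $\ell^1$. The points with $k<\infty$ are isolated.

For $l\ge1$, define $T_l:E\to E$ by $T_l0=0$ and
$$T_l[k,m,j]=[k,m,j+1]\quad(j<k),\qquad T_l[k,m,k]=[k+1,l,-k-1].$$
The map $T_l$ is continuous at $0$ because $\|T_lx\|\le2\|x\|$. It is continuous at $[\infty,m,j]$ because the nearby points are the $[k,m,j]$ with $k$ large.

Let $(\xi_n)_{n\in\mathbb Z}$ be i.i.d. positive integers with $P\{\xi_n>m\}=2^{-m}$. Let $\theta$ be the shift, and let $\varphi(t,\omega)=T_{\xi_{t-1}}\circ\dots\circ T_{\xi_0}$.

**(CDS) holds for finite sets.** The sets
$$C_M=\{0\}\cup\{[k,m,j]:m\le M+|j|\}$$
are compact. Fix a finite set $B$. The orbits of $0$ and of the points with $k=\infty$ converge to $0$ deterministically.

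Along every other orbit, the "clock" $k^2+k+j$ increases by exactly one at each step. The coordinates $k$ and $j$ evolve deterministically, and $k\to\infty$. At a large time $t$, such an orbit is at $[k,\xi_{t-k-j-1},j]$.

Two points with the same $j$ and with $k<k'$ have clocks differing by more than $2k$. Clock differences are constant in time. So for large $t$, these orbits from $B$ occupy at most one point for each value of $j$. Hence, for every $\delta>0$ and all large $t$,
$$q_t(B,C_M^\delta)\le\sum_{j\in\mathbb Z}2^{-M-|j|}=3\cdot2^{-M}.$$

**There is no weak point attractor.** Let $x=[1,1,-1]$ and $t_k=k^2+k-1$. For $k\ge2$,
$$X_{t_k}^{\{x\}}=\{[k,\xi_{-k-1},0]\}.$$
Points $[k,m,0]$ with different values of $m$ are at distance at least 2. So for each compact $C$ there is $M$ such that $[k,m,0]\in C^{1/2}$ implies $m\le M$.

Take $n$ distinct, arbitrarily large values of $k$. Independence gives $\rho_w(C)\le(1-2^{-M})^n$. Thus $\rho_w(C)=0$ for every $C$, and Theorem C excludes a weak point attractor. ∎
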